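\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Gr}{\Gamma_{\mathrm r}}
\newcommand{\Gb}{\Gamma_{\mathrm b}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\wB}{\widehat{\Box}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The null-geodesic flow at zero energy]
{The null-geodesic flow at zero energy and discreteness of quasinormal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

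\begin{document}

\begin{abstract}
This note determines which stationary spacetimes with compact slices and outflow boundary admit a Fredholm theory of quasinormal modes on Sobolev spaces of variable order. The necessary and sufficient condition is that no null-geodesic of zero energy be affinely complete. It replaces both the Killing horizon hypothesis and the nontrapping hypothesis in a theorem of Gannot. We also compute the optimal Fredholm half-plane, and extend Gannot's source/sink theorem to an exact criterion for arbitrary stationary horizons.
\end{abstract}

\maketitle

\section{Introduction}

We study the null-geodesics of a stationary spacetime that are orthogonal to the stationary Killing field. These \emph{zero-energy} geodesics are the bicharacteristics of the stationary wave operator $\wB(\sigma)$, so they govern its Fredholm theory.

Gannot \cite{Ga} proved two theorems in this direction. First, the conormal bundle of a nondegenerate horizon is a source or a sink for the geodesic flow, provided that (among other symmetry conditions) the generators act by isometries on a cross-section. Second, suppose that the spacetime is bounded by Killing horizons of positive surface gravity and is nontrapping at zero energy. Then Vasy's method \cite{Va} makes $\wB(\sigma)$ Fredholm in arbitrarily large half-planes, and quasinormal frequencies are discrete.

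We replace the hypotheses of both theorems by conditions that are necessary as well as sufficient. The starting point is that nondegeneracy and nontrapping are instances of one property: the generators of a nondegenerate horizon are incomplete, and so is a geodesic that leaves the spacetime. Incompleteness alone turns out to force a global source/sink structure, however complicated the trapped set may be.

\subsection{Statement of the dynamical theorems}\label{ss:dyn}

Let $X$ be a compact manifold with possibly empty boundary. Let $g$ be a smooth metric of signature $(1,n)$ on $\MM=\RR_t\times X$, such that $T=\partial_t$ is Killing and $dt$ is timelike. The future is the direction of increasing $t$. We fix a closed $n$-manifold $Y\supset X$ and an extension of $g$ to $\RR\times Y$ with the same properties.

\begin{defi}
$\MM$ has {\bf outflow boundary} if no future-directed causal vector at $\partial\MM$ points strictly into $\MM$. It is {\bf incomplete at zero energy} if it contains no zero-energy null-geodesic whose affine parameter ranges over all of $\RR$. Geodesics lying in $\partial\MM$ are included here.
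\end{defi}

An outflow boundary may be null, spacelike or of mixed type. The spacetimes of \cite[Theorem 2]{Ga} have both properties.

Null-geodesics $q(t)$, parametrized by $t$, define a flow $\varphi_t$ on $S^*Y$ with generator $\sH$ (see Section \ref{ss:null}). Define $\varkappa\in C^\infty(S^*Y)$ and $J$ by
\[
\nabla_{\dot q}\dot q=\varkappa\,\dot q,\qquad J(t,z)=\exp\Big(-\int_0^t\varkappa(\varphi_rz)\,dr\Big).
\]
On the generators of a Killing horizon, $\varkappa$ is the surface gravity. In general $J$ is the factor by which the frequency of a photon changes, and $\int dt/J$ is an affine parameter.

Let $Z\subset S^*Y$ be the set of zero-energy points over $X$, and let
\[
\Gamma=\{z\in Z:\ \varphi_tz\in Z\text{ for all }t\in\RR\}
\]
be the trapped set. It contains the generators of any stationary horizon. The red-shifted and blue-shifted sets are
\[
\Gr=\{z\in\Gamma:\ \sup_{t\ge0}J(t,z)<\infty\},\qquad
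\Gb=\{z\in Z:\ \sup_{t\le0}J(t,z)<\infty\}.
\]
An \emph{order function} is a smooth real function on $S^*Y$ that is even in the fibers.

\begin{theo}\label{t:dyn}
A spacetime with outflow boundary is incomplete at zero energy if and only if $\Gr\cap\Gb=\emptyset$. In that case $\Gr$ and $\Gb$ are compact, and the following hold for some $C,c>0$.
\begin{enumerate}
\item $J(t,z)\le Ce^{-c|t|}$ for $z\in\Gr$, $t\ge0$, and for $z\in\Gb$, $t\le0$.
\item $\varphi_tz\to\Gr$ as $t\to-\infty$, locally uniformly in $z\in Z\setminus\Gb$. Also $\varphi_tz\to\Gb$ as $t\to+\infty$ for $z\in\Gamma\setminus\Gr$.
\item There is an order function $m$ with $m=1$ near $\Gr$, $m=-1$ near $\Gb$, and $\sH m\le0$ near $Z$.
\end{enumerate}
\end{theo}

The next theorem is local and concerns the full geodesic flow. Let $H\subset Y$ be a closed hypersurface such that $\RR\times H$ is null. Its generator is $T+V$ for a vector field $V$ on $H$. Let $L\cong H$ be one half of its conormal bundle, viewed in the cosphere bundle of spacetime modulo time translations. Near $L$, let $\sH_G$ be the geodesic vector field normalized by $\dot t=1$. For an ergodic $V$-invariant probability measure $\nu$ on $H$, let $\lambda^+(\nu)$ be the maximum of $0$ and the Lyapunov exponents of $V$.

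\begin{theo}\label{t:hor}
Let $\beta\ge0$ be a smooth function near $L$. There exist $\varepsilon>0$ and a nondegenerate quadratic defining function $\rho$ of $L$ with
\[
\sH_G\rho\ge2(\beta+\varepsilon)\rho\quad\text{near }L
\]
if and only if every ergodic $\nu$ satisfies
\begin{equation}\label{e:crit}
\int\beta\,d\nu<\int\varkappa\,d\nu-\lambda^+(\nu).
\end{equation}
The same holds with $\sH_G,\varkappa,V$ replaced by their negatives.
\end{theo}

The flow of a b-metric over the boundary is that of a stationary metric, so this covers the b-horizons of \cite{Ga}. There $V$ is Killing for a metric on $H$, hence $\lambda^+=0$, and the choice $\beta=(1-\delta)|\varkappa|$ gives \cite[Theorem 1]{Ga}.

\subsection{Quasinormal modes}

Let $\wB(\sigma)=e^{i\sigma t}\Box e^{-i\sigma t}$, acting on $X$. For an order function $s$, let $\bar H^s(X)$ be the space of restrictions to $X^\circ$ of the variable order Sobolev space $H^s(Y)$. We consider
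\begin{equation}\label{e:op}
\wB(\sigma):\ \mathcal D^s=\{u\in\bar H^s(X):\wB(0)u\in\bar H^{s-1}(X)\}\longrightarrow\bar H^{s-1}(X).
\end{equation}
Our main result is the following.

\begin{theo}\label{t:main}
If $\MM$ has outflow boundary, the following are equivalent.
\begin{enumerate}
\item $\MM$ is incomplete at zero energy.
\item For every $C>0$ there is an order function such that \eqref{e:op} is Fredholm for $\Im\sigma>-C$ and invertible for large $\Im\sigma$.
\item There is an order function such that \eqref{e:op} is Fredholm for $\Im\sigma\ge0$ and invertible for large $\Im\sigma$.
\end{enumerate}
When they hold, $\wB(\sigma)^{-1}:C^\infty(X)\to\mathcal D'(X^\circ)$ continues meromorphically to $\CC$ with poles of finite rank.
\end{theo}

Behind this is an exact formula for the Fredholm half-plane, which needs no dynamical hypothesis. Set
\[
\gamma(s)=\max_\nu\int\big(\tfrac12-s\big)\varkappa\,d\nu,
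\]
where $\nu$ runs over the $\varphi_t$-invariant probability measures on $\Gamma$. Put $\gamma(s)=-\infty$ if $\Gamma=\emptyset$.

\begin{theo}\label{t:half}
Let $\MM$ have outflow boundary and let $s$ be an order function.
\begin{enumerate}
\item If $\sH s\le0$ near $Z$, then \eqref{e:op} is Fredholm of index zero for $\Im\sigma>\gamma(s)$ and invertible for large $\Im\sigma$.
\item If $\sH s\le0$ on $Z$ and $\Gamma\ne\emptyset$, then \eqref{e:op} fails to be Fredholm at some point of the line $\Im\sigma=\gamma(s)$.
\item If \eqref{e:op} is invertible for large $\Im\sigma$, then $\sH s\le0$ on $Z$.
\end{enumerate}
\end{theo}

Parts (1) and (2) apply to every constant $s$. Under the hypotheses of \cite[Theorem 2]{Ga}, $\Gamma$ consists of the horizon generators and $\varkappa$ is constant along each of them. We recover that theorem and see that its half-plane is optimal. Note also that Theorem \ref{t:half} does not require horizons to be sources in the sense of Theorem \ref{t:hor}.

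Here are two consequences.

\begin{cor}\label{c:hyp}
Suppose that $\MM$ is bounded by nondegenerate Killing horizons in the sense of \cite{Ga}, or has no boundary. Let $\Gamma_0\subset\Gamma$ be the union of the orbits that stay over a compact subset of $X^\circ$. If $\Gamma_0$ is a hyperbolic set without fixed points for the flow on $Z$, then the conditions of Theorem \ref{t:main} hold.
\end{cor}

\begin{cor}\label{c:kds}
Let $\MM=\{r_e\le r\le r_c\}$ be a subextremal Kerr--de Sitter exterior with its future horizons, whose surface gravities are $\varkappa_e,\varkappa_c$. Let $T=\partial_{t_*}+\Omega\,\partial_{\phi_*}$ with $\Omega\in\RR$. The conditions of Theorem \ref{t:main} hold if and only if $T$ is timelike on all of $\{r=r_0\}$ for some $r_0\in(r_e,r_c)$. In that case $\gamma(s)=(\frac12-s)\min(\varkappa_e,\varkappa_c)$ for constant $s\ge\frac12$.
\end{cor}

The Fredholm theorems of Vasy \cite{Va}, Warnick \cite{Wa} and Gannot \cite{Ga} exclude zero-energy trapping away from the horizons. Such trapping occurs for $\partial_{t_*}$ in rapidly rotating Kerr--de Sitter spacetimes. Petersen and Vasy \cite{PV1} avoided it by changing the Killing field, and in \cite{PV2} they allowed any $\Omega$ in the closed interval between the angular velocities of the two horizons. Corollary \ref{c:kds} uses their analysis of the radial potential and gives the exact range, which is open and strictly larger. For Schwarzschild--de Sitter with mass $\mathsf m$, their interval is $\{0\}$ and the exact range is $27\mathsf m^2\Omega^2<1-9\Lambda\mathsf m^2$. Variable orders were used at blue-shifted Killing horizons by Hintz and Vasy \cite{HV}, and Petersen \cite{Pe} has recently adapted Vasy's method to the anisotropic geometry of Kasner spacetimes. All of these works give sufficient conditions.

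Several ideas in the proofs come from other settings. The passage from absence of bounded orbits to exponential bounds is due to Sacker and Sell \cite{SS}, Selgrade \cite{Se} and Ma\~n\'e \cite{Ma}. Colin de Verdi\`ere \cite{CdV} related escape functions to attractor--repeller pairs for Hamiltonians of degree zero, and a link between completeness and essential self-adjointness is proposed in \cite{CL}. We estimate essential norms by Egorov's theorem as in \cite{FRS}, and build order functions by averaging as in \cite{FS}. Thresholds given by dynamical averages appear in \cite{BL,Dy,Sh}. The use of wave packets to obstruct estimates goes back to Ralston \cite{Ra}.

The necessity statements above concern the operators \eqref{e:op}. They do not exclude a continuation of the resolvent by other means, for instance with loss of derivatives.

\section{Preliminaries}

Except in Section \ref{ss:hor}, the boundary is assumed to be outflow.

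\subsection{Null-geodesics}\label{ss:null}

Write
\[
g=\alpha^2dt^2-\mathsf h_{ij}(dy^i-W^idt)(dy^j-W^jdt),
\]
and let $|\eta|$ be the $\mathsf h$-norm on $T^*Y$. The dual quadratic form is
\[
G(\tau\,dt+\eta)=\alpha^{-2}(\tau+a_+)(\tau+a_-),\qquad a_\pm=W\cdot\eta\pm\alpha|\eta|.
\]
Put $a=a_+$ and $\omega=|\eta|/\alpha$. On $\{\tau=-a\}$ we have $H_G=-2\omega(\partial_t+H_a)$. Null-geodesics parametrized by $t$ are therefore the projections of the homogeneous flow $\Phi_t=\exp(tH_a)$ on $T^*Y\setminus0$, and $\int dt/\omega$ is an affine parameter. The flow $\varphi_t$ is the quotient of $\Phi_t$ by dilations. If $\zeta$ represents $z$, then
\[
\varkappa=-H_a\log\omega,\qquad J(t,z)=\omega(\Phi_t\zeta)/\omega(\zeta),\qquad Z=\{a=0\}\cap S^*_XY.
\]
The map $\eta\mapsto-\eta$ conjugates the flows of $a_+$ and $a_-$. It sends $Z$ to the zero set $-Z$ of $a_-$ over $X$, which is disjoint from $Z$.

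Let $X=\{x\ge0\}$, where $x\in C^\infty(Y)$ is a defining function for $\partial X$. A causal curve has velocity $W+\alpha e$ with $|e|\le1$, so $\dot x\le a(dx)$. For a null-geodesic at a point of $\partial X$, equality holds only if $\eta\in\RR_+dx$. The outflow condition reads $a(dx)\le0$ on $\partial X$. In particular,
\begin{equation}\label{e:tang}
x=\dot x=0\quad\Longrightarrow\quad\eta\in\RR_+dx .
\end{equation}

\begin{lem}\label{l:causal}
Past-directed causal curves cannot leave $X$ or $X^\circ$. Hence $\varphi_tZ\subset Z$ for $t\le0$, and a solution of $\Box u=0$ whose Cauchy data at $t=0$ vanish in $X^\circ$ vanishes in $X^\circ$ for $t\ge0$.
\end{lem}

\begin{proof}
The function $a(dx)$ is Lipschitz, so $\dot x\le C|x|$ along causal curves. By Gronwall's inequality, $\{x<0\}$ and $\{x\le0\}$ are forward invariant. The last statement is finite propagation speed.
\end{proof}

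\begin{lem}\label{l:birk}
If $\gamma'>\gamma(s)$, there is $C$ such that
\begin{equation}\label{e:birk}
\int_{-t}^0\big((\tfrac12-s)\varkappa\big)(\varphi_rz)\,dr\le\gamma't+C,\qquad z\in Z,\ t\ge0.
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are orbit segments in $Z$, with lengths tending to infinity, on which the average of $(\frac12-s)\varkappa$ exceeds $\gamma'$. A weak limit of their normalized time measures is invariant and supported in $Z$, hence in $\Gamma$. This contradicts $\gamma'>\gamma(s)$.
\end{proof}

\subsection{Variable order spaces}

Fix $\delta=1/10$. For real $m\in C^\infty(S^*Y)$, let $S(\omega^m)$ be the class of symbols with
\[
|\partial_y^\mu\partial_\eta^{\mu'}b|\le C_{\mu\mu'}\,\omega^m\,|\eta|^{\delta|\mu|-(1-\delta)|\mu'|},\qquad|\eta|\ge1.
\]
These classes have the usual calculus, in which successive terms gain $|\eta|^{-1+2\delta}$. There is an invertible $\Lambda_m\in\Op S(\omega^m)$ with principal symbol $\omega^m$, and $H^m(Y)=\Lambda_m^{-1}L^2(Y)$; see \cite[Appendix A]{FRS}. We write $\Psi^k$ for classical operators of order $k$ and $\|\cdot\|$ for the norm of $L^2(Y,d\mathrm{vol}_{\mathsf h})$. The space $\bar H^s(X)$ has the quotient norm, and $\mathcal D^s$ the graph norm.

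The essential norm $\|B\|_\ess$ of a Hilbert space operator is its distance to the compact operators. It equals the supremum of $\limsup\|Bu_j\|$ over weakly null sequences in the unit ball, and it does not increase when $B$ descends to quotient spaces. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $b\in S(1)$, then $\|\Op(b)\|_\ess\le\limsup_{|\eta|\to\infty}|b|$. If $b_h$ is bounded in $S(1)$ and its support tends to fiber infinity as $h\to0$, then $\|\Op(b_h)\|\le\sup|b_h|+o(1)$.
\item[(F2)] (Egorov's theorem \cite[Chapter 7, \S8]{Ta}.) If $A\in\Psi^1$ has principal symbol $a$, then $e^{-itA}\Op(b)e^{itA}$ is pseudodifferential. Its symbol has an expansion $\sum_{j\ge0}(D_jb)\circ\Phi_{-t}$, where $D_0=1$ and $D_j$ is a differential operator gaining $j(1-2\delta)$ orders. This is uniform for bounded $t$ and bounded families of symbols.
\item[(F3)] For constant orders, $\|u\|^2_{\bar H^k}\le C\|u\|_{\bar H^{k-1/2}}\|u\|_{\bar H^{k+1/2}}$.
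\end{enumerate}

\subsection{Half-wave groups}

Write $\Box=P_2\partial_t^2+P_1\partial_t+P_0$, where $P_j$ has order $2-j$ and $P_2=\alpha^{-2}$. Then $\wB(\sigma)=P_0-i\sigma P_1-\sigma^2P_2$. We need the standard diagonalization of $\Box$ in a unitary form.

\begin{lem}\label{l:half}
There are self-adjoint $A_\pm\in\Psi^1$ with principal symbols $a_\pm$, and invertible elliptic $B_\pm\in\Psi^{-1/2}$, such that $\Box B_\pm U_\pm(t)$ is smoothing, where $U_\pm(t)=e^{-itA_\pm}$.
\end{lem}

\begin{proof}
The roots $a_\pm$ are simple. We can therefore solve $P_0-iP_1A'-P_2A'^2\in\Psi^{-\infty}$ order by order, with $A'\in\Psi^1$ of principal symbol $a_\pm$. Let $N=\alpha^{-1}(\partial_t+W)$ be the unit normal. If $u,v$ solve $\partial_t+iA'=0$, then
\[
i\int_Y(\bar v\,Nu-u\,N\bar v)\,d\mathrm{vol}_{\mathsf h}=\langle Mu,v\rangle,
\]
where $M=M_0+M_0^*$ and $M_0=\alpha^{-1}(A'+iW)$. The principal symbol of $M$ is $\pm2|\eta|$. By Green's formula, the time derivative of the left side is $i\int(\bar v\Box u-u\Box\bar v)\alpha\,d\mathrm{vol}_{\mathsf h}$. Hence $MA'-A'^*M$ is smoothing.

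Choose a positive invertible elliptic $B_\pm\in\Psi^{-1/2}$ with $B_\pm^{-2}=\pm M$ modulo smoothing operators. Then $B_\pm^{-1}A'B_\pm$ is symmetric modulo smoothing operators, and we let $A_\pm$ be its symmetric part.
\end{proof}

Let $\mathcal U(t)$ be the propagator of $\Box$ on Cauchy data $(u,\partial_tu)$. The map
\[
(f_+,f_-)\mapsto\Big(\sum B_\pm f_\pm,\ -i\sum B_\pm A_\pm f_\pm\Big)
\]
is elliptic from $L^2\oplus L^2$ to $H^{1/2}\oplus H^{-1/2}$. Modulo smoothing operators, it intertwines $\mathcal U(t)$ with the unitary group $U_+(t)\oplus U_-(t)$. With Lemma \ref{l:causal} this gives
\begin{equation}\label{e:unit}
\sup_{t\ge0}\|\mathcal U(t)\|_\ess<\infty\quad\text{on }\bar H^{1/2}(X)\oplus\bar H^{-1/2}(X).
\end{equation}
Let $E(t)f$ be the solution with data $(0,\alpha^2f)$. It also follows that, for some $C_\pm\in\Psi^{-1/2}$,
\begin{equation}\label{e:E}
E(t)=\sum_\pm B_\pm U_\pm(t)C_\pm
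\end{equation}
modulo a smooth family of smoothing operators.

\section{The null-geodesic flow}

\subsection{Red-shift and blue-shift}

Observe that $\Gr\cap\Gb$ is the set of $z\in\Gamma$ for which $J(\cdot,z)$ is bounded on $\RR$. We use the identity $J(t+t',z)=J(t',\varphi_tz)J(t,z)$ repeatedly.

\begin{proof}[Proof of Theorem \ref{t:dyn}]
A point of $\Gr\cap\Gb$ gives a complete geodesic, since $\int dt/J$ diverges at both ends. Assume now that $\Gr\cap\Gb=\emptyset$. We prove (1)--(3), and then incompleteness.

There is $t_0>0$ such that
\begin{equation}\label{e:dich}
\varphi_{t_0}z\in Z\quad\Longrightarrow\quad\max_{|t|\le t_0}J(t,z)>2.
\end{equation}
Indeed, counterexamples with $t_0\to\infty$ would accumulate at a point of $\Gr\cap\Gb$. Thus on any orbit segment in $Z$, the maximum of $J$ is attained within time $t_0$ of an endpoint. Put $C_1=\exp(t_0\max|\varkappa|)$.

(1) For $z\in\Gr$ let $J^*(t)=\sup_{t'\ge t}J(t',z)$. By \eqref{e:dich}, $J^*(t+t_0)\le J^*(t)/2$ for $t\ge0$. In particular $J^*(0)=\max_{[0,t_0]}J\le C_1$, so $J(t,z)\le2C_1e^{-ct}$ with $c=(\log2)/t_0$. The proof for $\Gb$ is the same with time reversed. These uniform bounds show that both sets are closed. The set $\Gr$ is invariant, and an orbit through $\Gb$ stays in $\Gb$ as long as it lies in $Z$.

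(2) Let $z_j\in Z$ converge to $z\notin\Gb$, let $t_j\to\infty$, and suppose that $\varphi_{-t_j}z_j\to z'$. Then $z'\in\Gamma$, and we must show that $z'\in\Gr$. Since $z\notin\Gb$, the maximum of $J(\cdot,z_j)$ on $[-t_j,0]$ tends to infinity. For large $j$ it is therefore attained within time $t_0$ of $-t_j$. This gives $J(t,\varphi_{-t_j}z_j)\le C_1$ for $0\le t\le t_j$, so $z'\in\Gr$. The second assertion follows by reversing time in this argument.

(3) Choose a smooth $m_0:S^*Y\to[-1,1]$ equal to $1$ and $-1$ on open neighborhoods $\mathcal O_{\mathrm r}$ and $\mathcal O_{\mathrm b}$ of $\Gr$ and $\Gb$. By (2), $\varphi_{-t_1}(Z\setminus\mathcal O_{\mathrm b})\subset\mathcal O_{\mathrm r}$ for some $t_1>0$. Put
\[
m=\frac1{t_1}\int_{-t_1}^0m_0\circ\varphi_t\,dt,\qquad\text{so that}\qquad\sH m=\frac{m_0-m_0\circ\varphi_{-t_1}}{t_1}.
\]
Then $\sH m\le0$ on the neighborhood $\mathcal O_{\mathrm b}\cup\varphi_{t_1}\mathcal O_{\mathrm r}$ of $Z$. By backward invariance, $m=1$ near $\Gr$ and $m=-1$ near $\Gb$. Since $Z\cap(-Z)=\emptyset$, we can make $m$ even without changing it near $Z$.

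By (2) and Poincar\'e recurrence, every invariant probability measure $\nu$ on $\Gamma$ is carried by $\Gr\cup\Gb$. By (1), $\int m\varkappa\,d\nu\ge c$. Therefore
\begin{equation}\label{e:gain}
\gamma(\tfrac12+Nm)\le-cN,\qquad N>0.
\end{equation}

Finally, a complete zero-energy null-geodesic in $\MM$ would be defined for all $t$, so it would correspond to some $z\in\Gamma$. If $z\in\Gb$, then $J(t,z)=J(-t,\varphi_tz)^{-1}$ grows exponentially as $t\to+\infty$. If $z\notin\Gb$, then $m(\varphi_tz)=1$ for $t\ll0$, and \eqref{e:birk} and \eqref{e:gain} show that $J(t,z)$ grows exponentially as $t\to-\infty$. In both cases $\int dt/J$ converges at one end, so the geodesic is incomplete.
\end{proof}

The bound \eqref{e:gain} has a converse.

\begin{lem}\label{l:conv}
If $\sH s\le0$ on $Z$ and $\gamma(s)<0$, then $\Gr\cap\Gb=\emptyset$.
\end{lem}

\begin{proof}
Let $z\in\Gr\cap\Gb$ and $m=s-\frac12$. By monotonicity, $m(\varphi_tz)$ has limits $m_\pm$ as $t\to\pm\infty$, and $m_-\ge m_+$. Lemma \ref{l:birk} gives $c>0$ such that, as $t\to+\infty$,
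\begin{align*}
ct-C&\le\int_0^t(m\varkappa)(\varphi_rz)\,dr=-m_+\log J(t,z)+o(t),\\
ct-C&\le\int_{-t}^0(m\varkappa)(\varphi_rz)\,dr=m_-\log J(-t,z)+o(t).
\end{align*}
As $\log J(\cdot,z)$ is bounded above, this forces $m_+>0>m_-$, a contradiction.
\end{proof}

\subsection{The flow near a horizon}\label{ss:hor}

\begin{proof}[Proof of Theorem \ref{t:hor}]
Exactly one of the two conormal directions of $H$ satisfies $a=0$. We may thus choose a defining function $x$ of $H$ with $a(dx)=0$ on $H$. The antipodal map preserves $\sH_G$, so we may assume that $L$ is the half spanned by $dx$. Take local coordinates $(x,y')$ with dual variables $(\xi,\eta')$, and put $\hat\eta=\eta'/\xi$. Near $L$,
\[
a=\xi\big(\varkappa_0(y')x+V(y')\cdot\hat\eta+O_2\big)
\]
for a function $\varkappa_0$ on $H$, where $O_2$ vanishes quadratically at $L$. Hamilton's equations give $\dot y'=V$ and $\dot\xi=-\varkappa_0\xi$ at $L$, together with
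\begin{equation}\label{e:lin}
\dot x=\varkappa_0x+O_2,\qquad
\frac{d\hat\eta}{dt}=\varkappa_0\hat\eta-(\partial_{y'}V)^{\mathsf T}\hat\eta-x\,\partial_{y'}\varkappa_0+O_2.
\end{equation}
On $L$ we have $\varkappa_0-\varkappa=V\log(\omega/\xi)$. So $\varkappa_0$ and $\varkappa$ have the same average $\bar\varkappa$ for an invariant measure $\nu$. The remaining normal direction is transverse to the light cone. There $\widehat G=G/\omega^2$ is a coordinate, and $\sH_G\widehat G=2\varkappa\widehat G+O_2$ because $G$ is conserved.

Let $D_t$ be the linearized flow on the normal bundle of $L$. It preserves the flag $\{x=\widehat G=0\}\subset\{\widehat G=0\}$. The smaller bundle is $T^*H$, and by \eqref{e:lin} the flow on it is $\exp(\int_0^t\varkappa_0)$ times the cotangent lift of the flow of $V$. For ergodic $\nu$, the Lyapunov exponents of $D_t$ are those of the diagonal blocks:
\[
\bar\varkappa-\lambda_1,\ \dots,\ \bar\varkappa-\lambda_{n-1},\quad\bar\varkappa,\quad2\bar\varkappa,
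\]
where the $\lambda_j$ are the exponents of $V$. Since $\beta\ge0$, condition \eqref{e:crit} says exactly that all exponents of $\widetilde D_t=\exp(-\int_0^t\beta)D_t$ are positive.

If $\rho$ exists, its Hessian $\rho_0$ satisfies $\rho_0(\widetilde D_tv)\ge e^{2\varepsilon t}\rho_0(v)$ for $t\ge0$. This gives \eqref{e:crit}.

Conversely, assume \eqref{e:crit}. The uniform growth rate of a continuous subadditive cocycle over a compact flow is the maximum of its growth rates over ergodic measures \cite{Sc}. Applied to $\log\|\widetilde D_{-t}\|$, this gives $t_1>0$ with $\|\widetilde D_{-t_1}\|\le\frac12$ everywhere on $L$. The smooth positive definite form $\rho_0(v)=\int_{-t_1}^0|\widetilde D_tv|^2dt$ then satisfies
\[
\partial_t|_{t=0}\,\rho_0(D_tv)=2\beta\rho_0(v)+|v|^2-|\widetilde D_{-t_1}v|^2\ge2(\beta+2\varepsilon)\rho_0(v)
\]
for some $\varepsilon>0$. Let $\rho$ be $\rho_0$ transported to a tubular neighborhood of $L$. The error in the inequality is cubic, so near $L$ it is bounded by $2\varepsilon\rho$. The proof for the reversed flow is identical.
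\end{proof}

\section{Applications to quasinormal modes}

Throughout this section $\hat u(\sigma)=\int e^{i\sigma t}u(t)\,dt$, so that $\widehat{\Box u}=\wB(\sigma)\hat u$.

\subsection{A parametrix}\label{ss:par}

We truncate the Laplace transform of $E(t)$ at a large time. The following lemma controls the error. Integration in time removes the rays of nonzero energy, and restriction to $X$ removes the rays that have left.

\begin{lem}\label{l:ess}
Suppose that $\sH s\le0$ near $Z$. Let $m=s-\frac12$, $\gamma'>\gamma(s)$ and $B\in\Psi^k$. For $\psi\in C_c^\infty([0,\infty))$ put $U_\psi=\int_0^\infty\psi(t)U_\pm(t)\,dt$. Then $BU_\psi:H^m(Y)\to\bar H^{m-k}(X)$ is bounded, and
\[
\|BU_\psi\|_\ess\le C\int_0^\infty|\psi(t)|e^{\gamma't}\,dt
\]
with $C$ independent of $\psi$.
\end{lem}

\begin{proof}
Since $s$ is even, it suffices to treat the sign $+$, which we drop. Let $\supp\psi\subset[0,t_1]$. By Lemma \ref{l:causal} and continuity, $Z$ has a neighborhood $\mathcal O$ such that, for $0\le t\le t_1$, we have $\sH m\le0$ on $\varphi_{-t}\mathcal O$ and \eqref{e:birk} holds on $\mathcal O$ with $C+1$ in place of $C$. Take a microlocal partition of unity $I=\Pi_0+\Pi_1+\Pi_2$, with principal symbols in $[0,1]$, subordinate to the cover
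\[
\mathcal O,\qquad\{a\ne0\},\qquad S^*(Y\setminus X).
\]

After restriction to $X$, the operator $B\Pi_2U_\psi$ is smoothing.

For each $N$, we have $\Pi_1=G_NA^N$ modulo smoothing operators, with $G_N\in\Psi^{-N}$. Integration by parts gives $AU_\psi=-i\psi(0)-iU_{\psi'}$. Hence $\Pi_1U_\psi$ is the sum of an element of $\Psi^{-1}$ and a multiple of $G_NU_{\psi^{(N)}}$. Taking $N>\max m-\min m$ shows that it is compact on $H^m(Y)$.

It remains to consider
\[
\Lambda_m\Pi_0U(t)\Lambda_m^{-1}=F_tU(t),\qquad F_t=\Lambda_m\Pi_0\,U(t)\Lambda_m^{-1}U(-t).
\]
By (F2), $F_t$ is microsupported in $\mathcal O$ and lies in the class with weight $w_t=\omega^m/(\omega^m\circ\Phi_{-t})$. Its principal symbol is $w_t$ times that of $\Pi_0$. On $\mathcal O$, for large $|\eta|$,
\[
\log w_t=\int_{-t}^0\big((\sH m)\log\omega-m\varkappa\big)\circ\Phi_r\,dr\le\gamma't+C+1.
\]
So $F_t$ is bounded in $\Op S(1)$ for $0\le t\le t_1$, and $\|F_t\|_\ess\le e^{C+1}e^{\gamma't}$ by (F1). Since $U(t)$ is unitary, the claim follows by testing on weakly null sequences and applying Fatou's lemma to the integral in $t$.
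\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}(1)]
We have $\sum P_j\partial_t^jE=0$. Also $\sum(\partial_t^jE)P_j=0$, because this family solves the wave equation with zero Cauchy data. Fix a smooth $\chi_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $t_1>0$ put $\chi(t)=\chi_0(t-t_1)$ and
\[
Q=\int_0^\infty e^{i\sigma t}\chi(t)E(t)\,dt.
\]
Integration by parts gives $\wB(\sigma)Q=I+R$ and $Q\wB(\sigma)=I+R'$, where
\begin{align*}
R&=\int e^{i\sigma t}\big(\chi'(2P_2\partial_tE+P_1E)+\chi''P_2E\big)\,dt,\\
R'&=\int e^{i\sigma t}\big(\chi'(2(\partial_tE)P_2+EP_1)+\chi''EP_2\big)\,dt.
\end{align*}
By Lemma \ref{l:causal}, these operators descend to extendible distributions on $X$.

By \eqref{e:E}, each of $Q,R,R'$ is a finite sum of terms $BU_\psi B'$, up to a smoothing operator. The factors $B,B'$ do not depend on $t_1$. Their orders are $(-\frac12,-\frac12)$ for $Q$, $(\frac12,-\frac12)$ for $R$, and $(-\frac12,\frac12)$ for $R'$. Choose $\gamma'$ with $\gamma(s)<\gamma'<\Im\sigma$. Lemma \ref{l:ess} shows that $Q:\bar H^{s-1}\to\bar H^s$ is bounded, that $R$ and $R'$ are bounded on $\bar H^{s-1}$ and $\bar H^s$ respectively, and that
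\[
\|R\|_\ess+\|R'\|_\ess\le Ce^{(\gamma'-\Im\sigma)t_1}.
\]
For large $t_1$, both $I+R$ and $I+R'$ are therefore Fredholm. The identity $\wB(\sigma)Q=I+R$ shows that $Q$ maps into $\mathcal D^s$ and that \eqref{e:op} has range of finite codimension. Its kernel lies in $\ker(I+R')$. So \eqref{e:op} is Fredholm.

Fix $N>\max|s|+2$. For large $\Im\sigma$, energy estimates show that $\int_0^\infty e^{i\sigma t}E(t)\,dt$ converges as a map $\bar H^{k-1}\to\bar H^k$ for $|k|\le N$, and it inverts $\wB(\sigma)$ on both sides. Hence \eqref{e:op} is injective, and its closed range contains the dense subspace $\bar H^{N-1}$. It is thus invertible, and the index vanishes throughout the half-plane.
\end{proof}

\begin{rem}
If a stationary first order operator is added to $\Box$, Lemma \ref{l:half} holds with $A_\pm-A_\pm^*\in\Psi^0$, so $\|U_\pm(t)\|\le e^{C_0|t|}$. The proof above then applies for $\Im\sigma>\gamma(s)+C_0$. As $C_0$ does not depend on $s$, incompleteness at zero energy gives meromorphic continuation to $\CC$ for these operators too, by \eqref{e:gain}.
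\end{rem}

\subsection{Wave packets of bounded energy}

For the converse statements we need solutions of high spatial frequency and bounded time frequency. They must remain visible in $X$ even when they travel along $\partial X$.

Let $S\subset T^*Y\setminus0$ be compact. We say that a polynomially bounded family $f_h\in L^2(Y)$ \emph{concentrates on $S$} as $h\to0$ if $f_h=\Op(b_h)f_h+O(h^\infty)_{C^\infty}$, where $b_h$ is bounded in $S(1)$ and supported where $(y,h\eta)$ is within $O(h^\delta)$ of $S$. Classical operators preserve this property. By (F2), $U_+(t)f_h$ then concentrates on $\Phi_tS$. Since $h^\delta\log h\to0$, (F1) gives
\begin{equation}\label{e:conc}
\|f_h\|_{H^s}\le(1+o(1))\,h^{-s_1}\big(\max_S\omega^{s_1}\big)\|f_h\|+O(h^\infty)
\end{equation}
whenever $s_1$ is a constant with $s\le s_1$ on $S$.

For $\zeta$ representing a point of $Z$, and $0<l\le1$, put
\[
S(\zeta,l)=\{r\Phi_t\zeta:\ 1\le r\le2,\ -l\le t\le0\}.
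\]
On this set $\omega$ is comparable to $\omega(\zeta)$, with uniform constants. Call $z\in Z$ \emph{good} if $\partial_\eta a\ne0$ at $z$ or if $z$ is a fixed point of $\varphi_t$. Every orbit segment of positive duration contains a good point. Indeed, if $\partial_\eta a=W+\alpha\eta^\sharp/|\eta|$ vanishes along it, then $y$ is constant, and hence so is $\eta/|\eta|$.

\begin{lem}\label{l:packet}
If $\zeta$ represents a good point, there is a family $e_h$ concentrating on $S(\zeta,l)$ with
\[
\|e_h\|=1,\qquad\|A_+e_h\|\le C,\qquad\|e_h\|_{L^2(X)}\ge c>0.
\]
\end{lem}

\begin{proof}
We use coordinates $(y_1,y')$ centered at the base point of $\zeta$. Let $\Theta\in C_c^\infty(\RR^{n-1})$ equal $1$ near $0$, and let $c_h$ denote a normalizing constant.

Suppose first that $\partial_\eta a(\zeta)\ne0$. Solve $a(y,d\phi)=0$ locally with $d\phi(0)=\zeta$, and choose the coordinates so that $\partial_\eta a(y,d\phi)\cdot\partial_y=\partial_{y_1}$. Near $\zeta$, its orbit is the graph of $d\phi$ over the $y_1$-axis. Take a nonzero $\theta\in C_c^\infty((-l,0))$ supported close to $0$, and put
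\[
e_h=e^{i\phi/h}p_h,\qquad p_h=c_h\,\theta(y_1)\Theta(y'/h^\delta).
\]
The stationary phase expansion for the action of an operator on $e^{i\phi/h}p_h$ shows that $e_h$ concentrates on $S(\zeta,l)$. It also gives
\[
A_+e_h=e^{i\phi/h}\big(h^{-1}a(y,d\phi)p_h-i\partial_{y_1}p_h\big)+O(1)_{L^2}=O(1)_{L^2}.
\]
The negative $y_1$-axis lies in $X$, and every small ball centered in $X$ has a fixed fraction of its volume in $X$. This gives the last bound.

Now suppose that $\zeta$ represents a fixed point. Choose the coordinates so that $\zeta=(0,dy_1)$. If the base point is on $\partial X$, then by \eqref{e:tang} we can take $y_1$ to be a positive multiple of $x$. With a cutoff $\theta$ equal to $1$ near $0$, put
\[
e_h=c_h\,\theta(y_1)F(y_1/h)\Theta(y'/h^{1/2}),
\]
where $F\neq0$ has smooth Fourier transform supported in $(1,2)$. This family concentrates on $\{r\zeta:1\le r\le2\}$. A fixed fraction of its mass lies in $X$, because the entire function $F$ cannot vanish on a half-line.

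Since $H_a$ is radial at $\zeta$, Taylor's formula puts $a/\eta_1$ in the ideal generated by $y_1$ and the quadratic monomials in $(y',\eta'/\eta_1)$, near the ray through $\zeta$. The corresponding operators $y_1$, $y_iy_j$, $hy_iD_j$ and $h^2D_iD_j$, with $i,j\ge2$, all map $e_h$ to families of norm $O(h)$. Hence $\|A_+e_h\|=O(1)$.
\end{proof}

Let $\zeta$ represent a good point $z$, with $\omega(\zeta)=1$. Write $J(t)=J(t,z)$ and $S_t=S(\Phi_t\zeta,l)$. Let $v_h$ be the solution of $\Box v_h=0$ with the same Cauchy data at $t=0$ as $B_+U_+(t)B_+^{-1}e_h$. By Lemma \ref{l:half}, the two differ by $O(h^\infty)$ in $C^\infty$, locally uniformly in $t$. Thus $v_h(t)$ and $\partial_tv_h(t)$ concentrate on $S_t$. The family $B_+A_+B_+^{-1}e_h$ is bounded in $L^2$ and $U_+(t)$ is unitary. So if $s\le s_1$ on $S_t$, then \eqref{e:conc} gives
\begin{equation}\label{e:up}
h^{s_1}\big(\|v_h(t)\|_{H^s}+\|\partial_tv_h(t)\|_{H^s}\big)\le CJ(t)^{s_1-1/2}+o(1).
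\end{equation}
Here $C$ is independent of $t$, and the error is locally uniform in $t$.

\begin{lem}\label{l:mass}
There is $c>0$ such that $\liminf_{h\to0}\|v_h(t)\|_{L^2(X)}\ge cJ(t)^{-1/2}$ for all $t\le0$.
\end{lem}

\begin{proof}
We have $\|e_h\|_{L^2(X)}\ge c$ and $\|e_h\|_{H^{-1/2}}=O(h^{1/2})$, so (F3) gives $h^{1/2}\|e_h\|_{\bar H^{1/2}}\ge c$. The data $h^{1/2}(v_h(t),\partial_tv_h(t))$ tend weakly to zero in $H^{1/2}\oplus H^{-1/2}$, and the second component tends to zero in norm. Applying \eqref{e:unit} to $\mathcal U(-t)$, we get
\[
\liminf_{h\to0}h^{1/2}\|v_h(t)\|_{\bar H^{1/2}}\ge c
\]
with $c$ independent of $t$. By \eqref{e:up}, $\limsup h\|v_h(t)\|_{H^1}\le CJ(t)^{1/2}$. Now apply (F3) with $k=\frac12$.
\end{proof}

To obtain lower bounds in $\bar H^s(X)$, we need microlocal cutoffs that use only the values of a function in $X^\circ$.

\begin{lem}\label{l:cut}
There is $l_0>0$ such that for all $\varepsilon>0$ and $s_0\in\RR$ there is $C$ with the following property. Suppose that $S=S(\zeta',l)$ lies either over $X^\circ$ or over $\partial X$, that $l\le l_0$, and that $s\ge s_0$ on $S$. Put $\lambda=\omega(\zeta')$. Then there are operators $K_h$ on $Y$ such that, for small $h$:
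\begin{enumerate}
\item $K_hu|_{X^\circ}$ depends only on $u|_{X^\circ}$;
\item $\|K_h\|_{L^2\to L^2}\le C$ and $\|K_h\|_{H^s\to L^2}\le C(h/\lambda)^{s_0}$;
\item $\|K_hf_h-f_h\|\le\varepsilon\|f_h\|+O(h^\infty)$ if $f_h$ concentrates on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
In the interior case take $K_h=\Op(b_h)\chi$. Here $\chi\in C_c^\infty(X^\circ;[0,1])$ equals $1$ near the projection of $S$, and $b_h$ cuts off $(y,h\eta)$ to an $h^{\delta/2}$-neighborhood of $S$. The claims follow from (F1).

In the boundary case, $S$ consists of positive multiples of $dx$, by \eqref{e:tang}. For small $l_0$ it lies over one of finitely many fixed compact subsets of boundary charts $(x,y')$. Let $(\xi,\eta')$ be the dual variables. On $S$, the ratio $\xi/\lambda$ lies in a fixed compact interval $I\subset(0,\infty)$. Put
\[
k(\xi)=\exp\big(-\varepsilon'(-i\xi)^{1/2}-\varepsilon'(-i\xi)^{-1/2}\big),
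\]
with $\varepsilon'>0$ so small that $|k-1|\le\varepsilon/2$ on $I$. This function is bounded and holomorphic for $\Im\xi>0$. On $\RR$ it is Schwartz and vanishes to infinite order at $0$. Define
\[
K_h=\chi_h(x,y')\,k(hD_x/\lambda)\,\Theta(h^{1-\delta/2}D_{y'})\,\chi,
\]
where $\chi$ is a fixed cutoff to the chart and $\chi_h$ cuts off to an $h^{\delta/2}$-neighborhood of the projection of $S$. The inverse Fourier transform of $k$ is supported in $\{x\le0\}$, which gives (1).

The part of the symbol where $|h\xi|\notin[h^{\delta/4},h^{-\delta/4}]$ contributes $O(h^\infty)$ between any two Sobolev spaces. The remaining part is bounded in $S(1)$, and stays so after multiplication by any power of $|h\xi|$. Its support projects to an $O(h^{\delta/4})$-neighborhood of $\pm S$ in $S^*Y$. Since $s$ is even, $s\ge s_0-O(h^{\delta/4})$ there. For small $h$, the principal symbol of $K_h\Lambda_s^{-1}$ is therefore bounded by
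\[
C(h/\lambda)^{s_0}\sup_\xi|\xi|^{-s_0}|k(\xi)|.
\]
Now (2) and (3) follow from (F1).
\end{proof}

Suppose that $t\le0$ and that $S_t$ satisfies the hypotheses of Lemma \ref{l:cut}. By \eqref{e:up} with $s=0$ and Lemma \ref{l:mass}, we can choose $\varepsilon$ independently of $t$ so that
\begin{equation}\label{e:K}
\liminf_{h\to0}\|K_hv_h(t)\|_{L^2(X)}\ge cJ(t)^{-1/2}.
\end{equation}
Parts (1) and (2) of the lemma then give, with $c$ independent of $t$,
\begin{equation}\label{e:low}
\liminf_{h\to0}h^{s_0}\|v_h(t)\|_{\bar H^s}\ge cJ(t)^{s_0-1/2}.
\end{equation}

\subsection{Proofs of the converse statements}

\begin{proof}[Proof of Theorem \ref{t:half}(2)]
The maximum $\gamma=\gamma(s)$ is attained at an ergodic measure $\nu$. Since $\sH s\le0$ and $\int\sH s\,d\nu=0$, the function $s$ is invariant on $\supp\nu$, and hence equal to a constant $s_0$ there. By Birkhoff's theorem there is $z\in\supp\nu$ such that
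\begin{equation}\label{e:subexp}
w(t)=e^{-\gamma t}J(t,z)^{s_0-1/2}\quad\text{satisfies}\quad\log w(t)=o(|t|)\ \text{ as }t\to-\infty.
\end{equation}
Moving $z$ backward along its orbit, we may assume that $z$ is good and that its backward orbit lies entirely over $X^\circ$ or entirely over $\partial X$. Construct $v_h$ with $l=l_0$. Then \eqref{e:up}, with $s_1=s_0$, and \eqref{e:low} hold for all $t\le0$.

Suppose that \eqref{e:op} is Fredholm on the whole line $\Im\sigma=\gamma$. For each $R>0$, compactness gives
\[
\|u\|_{\bar H^s}^2\le C_R\big(\|\wB(\sigma)u\|^2_{\bar H^{s-1}}+\|u\|_{\bar H^{s-1}}^2\big),\qquad\Im\sigma=\gamma,\quad|\Re\sigma|\le R.
\]
Let $\psi\in C_c^\infty((-\infty,0))$ be real and put $u_h=h^{s_0}\psi v_h$. Apply the last estimate to $\hat u_h(\sigma)$ when $|\Re\sigma|\le R$, and use $1\le|\sigma|/R$ otherwise. Plancherel's theorem gives
\begin{multline*}
\int e^{-2\gamma t}\|u_h\|^2_{\bar H^s}\,dt\\
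\le\int e^{-2\gamma t}\Big(R^{-2}\|\partial_tu_h\|^2_{H^s}+C_R\|\Box u_h\|^2_{H^{s-1}}+C_R\|u_h\|^2_{H^{s-1}}\Big)dt.
\end{multline*}
Here $\Box u_h=h^{s_0}\big(\psi'(2P_2\partial_t+P_1)v_h+\psi''P_2v_h\big)$, and $h^{s_0}v_h=O(h)$ in $H^{s-1}$. Letting $h\to0$ and using \eqref{e:up}, \eqref{e:low} and Fatou's lemma, we find
\[
c\int\psi^2w^2\,dt\le CR^{-2}\int\psi^2w^2\,dt+C_R'\int\psi'^2w^2\,dt.
\]
The constants do not depend on $\psi$, and $c,C$ do not depend on $R$. Fixing $R$ large yields
\begin{equation}\label{e:hardy}
\int\psi^2w^2\,dt\le C\int\psi'^2w^2\,dt,\qquad\psi\in C_c^\infty((-\infty,0)).
\end{equation}

Let $\theta$ be smooth, with $\theta=1$ for $t\le-2$ and $\theta=0$ for $t\ge-1$. By \eqref{e:subexp} and approximation, \eqref{e:hardy} applies to $\psi=\theta(t)e^{-\varepsilon|t+t_1|}$ for $\varepsilon>0$ and $t_1\ge2$. This function satisfies $\psi'^2\le2\varepsilon^2\psi^2+2\theta'^2e^{-2\varepsilon|t+t_1|}$. If $4C\varepsilon^2\le1$, the first term is absorbed, and we obtain
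\[
\int_{-t_1-1}^{-t_1}w^2\,dt\le C'e^{-2\varepsilon t_1}\qquad\text{for all }t_1\ge2.
\]
This contradicts \eqref{e:subexp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}(3)]
Suppose that $\sH s>0$ somewhere on $Z$. By Lemma \ref{l:causal}, we can find a good point $z$ and $l\le l_0/2$ such that $\sH s>0$ on $\{\varphi_tz:-5l\le t\le0\}$, and such that this segment lies over $X^\circ$ or over $\partial X$. Put $s_0=s(\varphi_{-2l}z)$ and $s_1=s(\varphi_{-3l}z)$, so $s_0>s_1$. Construct $v_h$ as above. Let $u_h=\psi v_h$, where $\psi=0$ for $t\le-4l$ and $\psi=1$ for $t\ge-3l$.

Let $K_h$ be given by Lemma \ref{l:cut} for $S(\zeta,2l)$, which contains $S_t$ for $-l\le t\le0$. For small $\varepsilon$, \eqref{e:K} holds for these $t$. Hence, for every $\gamma$,
\begin{equation}\label{e:pos}
\liminf_{h\to0}\int e^{-2\gamma t}\|K_hu_h(t)\|^2_{L^2(X)}\,dt>0.
\end{equation}

On the other hand, $\Box u_h$ is supported in $-4l\le t\le-3l$, and it is $O(h^{-s_1})$ in $H^{s-1}$ by \eqref{e:up}. The solutions $v_h$ and $\partial_tv_h$ have Cauchy data bounded in $L^2\oplus H^{-1}$, so $\|\partial_tu_h(t)\|\le Ce^{Ct}$ uniformly in $h$. Fix $\gamma>C$ so large that, on $\Im\sigma=\gamma$, the operator \eqref{e:op} is invertible and $\hat u_h(\sigma)\in H^{\max s+1}(Y)$. For $|\Re\sigma|\le R$ on this line,
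\[
\|K_h\hat u_h\|_{L^2(X)}\le Ch^{s_0}\|\hat u_h\|_{\bar H^s}\le C_Rh^{s_0}\|\widehat{\Box u_h}\|_{H^{s-1}}\le C'_Rh^{s_0-s_1}\to0.
\]
By the bound on $\partial_tu_h$, the range $|\Re\sigma|\ge R$ contributes at most $CR^{-2}$ to the integral of $\|K_h\hat u_h\|^2$ over the line. Since $R$ is arbitrary, Plancherel's theorem contradicts \eqref{e:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (1), and take $s=\frac12+Nm$ with $m$ as in Theorem \ref{t:dyn}. Then (2) follows from \eqref{e:gain} and Theorem \ref{t:half}(1). By analytic Fredholm theory, the inverse is meromorphic in $\Im\sigma>-cN$ with poles of finite rank. For large $\Im\sigma$ it is the Laplace transform of $E(t)$, so the continuations for different $N$ agree on $C^\infty(X)$.

Clearly (2) implies (3). If (3) holds, then $\sH s\le0$ on $Z$ by Theorem \ref{t:half}(3), and $\gamma(s)<0$ by Theorem \ref{t:half}(2). Lemma \ref{l:conv} and Theorem \ref{t:dyn} give (1).
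\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{c:hyp}]
By \eqref{e:tang}, the part of $\Gamma$ over $\partial X$ consists of horizon generators. They form a source, on which $\varkappa>0$. Its basin is open and invariant, and $J(t,z)\to\infty$ as $t\to-\infty$ for $z$ in the basin. The rest of $\Gamma$ is compact and lies over $X^\circ$, so it is $\Gamma_0$. It remains to exclude points $z\in\Gamma_0$ with $J(\cdot,z)$ bounded.

The flow $\Phi_t$ preserves $\eta\cdot dy$. Hence the contact form $\vartheta=\omega^{-1}\eta\cdot dy$ on $S^*Y$ satisfies
\[
\vartheta_z(v)=J(t,z)\,\vartheta_{\varphi_tz}(d\varphi_tv).
\]
If $J(\cdot,z)$ is bounded, $\vartheta_z$ vanishes on the stable and unstable spaces. Also $\vartheta(\sH)=a/\omega=0$. So $\vartheta_z$ vanishes on $T_zZ$, and $da$ is proportional to $\eta\cdot dy$ at $z$. Then $H_a$ is radial and $z$ is a fixed point, contrary to the hypothesis.
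\end{proof}

\begin{rem}
Theorem \ref{t:main} can apply even when every zero-energy null-geodesic is trapped. Let $X$ be closed, let $W$ be an Anosov vector field, and let $\alpha$ be a small constant. Then $\Gamma=Z\ne\emptyset$. Suppose that $\Gr\cap\Gb\neq\emptyset$ for a sequence $\alpha\to0$. After translating along the orbits we may assume that $J\le2$ on them. A limit is a nonzero covector annihilating $W$ with bounded orbit under the cotangent lift of $W$, which is impossible. So $\MM$ is incomplete at zero energy for all small $\alpha$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{c:kds}]
We use the coordinates of \cite[Section 1.1]{PV1}, with spacelike slices $\{t_*=\mathrm{const}\}$. Let $\mathsf a$ be the rotation parameter and put
\[
\mu=(r^2+\mathsf a^2)\big(1-\tfrac{\Lambda r^2}3\big)-2\mathsf mr,\qquad b=1+\tfrac{\Lambda\mathsf a^2}3,\qquad c_\theta=1+\tfrac{\Lambda\mathsf a^2}3\cos^2\theta.
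\]
Zero energy means $\xi_t=-\Omega\xi_\phi$. On such covectors, the Boyer--Lindquist expression for $p=-(r^2+\mathsf a^2\cos^2\theta)G$ is $p=\mu\xi_r^2+\mathcal K-F(r)\xi_\phi^2$, where
\[
\mathcal K=c_\theta\xi_\theta^2+\frac{b^2(1-\mathsf a\Omega\sin^2\theta)^2}{c_\theta\sin^2\theta}\,\xi_\phi^2,\qquad
F=\frac{b^2\big(\mathsf a-\Omega(r^2+\mathsf a^2)\big)^2}{\mu}.
\]
Both $\mathcal K$ and $\xi_\phi$ are conserved. Zero-energy null covectors in the interior have $\xi_\phi\ne0$, and we normalize $\xi_\phi=1$. Let $\mathcal K_0$ be the minimum of $\mathcal K$ over $(\theta,\xi_\theta)$. A vector is timelike exactly when no null covector annihilates it. So $T$ is timelike on $\{r=r_0\}$ if and only if $F(r_0)<\mathcal K_0$.

At each horizon, $F$ tends to $0$ or to $\infty$. In the first case $0\le\mathsf a\Omega<1$, so $\mathcal K_0>0$. Thus if $F\ge\mathcal K_0$ everywhere, then $F\to\infty$ at both horizons, and $F$ has an interior minimum $r_1$. The bicharacteristic with $r=r_1$, $\xi_r=0$ and $\mathcal K=F(r_1)$ stays in a compact set modulo time translations. It is therefore complete.

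Now let $\inf F<\mathcal K_0$. If $F\equiv0$, there are no zero-energy null-geodesics in the interior. Otherwise, by \cite[Theorem 3.2(a)]{PV1}, $F$ has at most one critical point in $(r_e,r_c)$, and such a point is a minimum. Along a null-bicharacteristic,
\[
(H_pr)^2=4\mu(F-\mathcal K),\qquad\mathcal K\ge\mathcal K_0>\inf F.
\]
Each component of $\{F\ge\mathcal K\}$ is bounded by a simple zero of $F-\mathcal K$ and by a horizon at which $\mu F>0$. Hence in both directions $r$ tends to a horizon value in finite affine time, with nonzero limiting speed. Such a geodesic is neither complete in $\MM$ nor recurrent. The horizon generators are incomplete because $\varkappa_e,\varkappa_c>0$. So $\MM$ is incomplete at zero energy. All invariant measures on $\Gamma$ are carried by the generators, which gives the formula for $\gamma(s)$.
\end{proof}

\end{document}
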